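\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pind}{\Delta_{\mathrm{pin}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[Pinned distances in three dimensions]{Bisector energy and pinned distances in three dimensions over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a new lower bound for pinned distances in space. Let $\F$ be a field of characteristic $p\neq2$, and let $A\subset\F^3$ be a finite set with boundedly many points on each isotropic line and, if $p>0$, with $|A|\leq p^{7/5}$. Then some point of $A$ determines $\gg|A|^{4/7}$ distinct distances. The previous exponent in positive characteristic was $1/2$, and no exponent above $2/3$ is possible.

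The main step is a bound for the bisector energy in three dimensions. We use Lie's correspondence between isotropic lines and points of projective space to turn pairs of mirror-symmetric segments into point-plane incidences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Erd\H{o}s \cite{erdos} asked how few distinct distances $N$ points of $\R^d$ can determine. The integer grid suggests that the answer is about $N^{2/d}$. This exponent was established by Guth and Katz \cite{gk} for $d=2$, by Tidor, Yu and Zakharov \cite{tyz} for $d=3$, and in \cite{oai-high} for all $d\geq3$.

The \emph{pinned} version of the problem asks that the distances all be measured from one point of the set. In the real plane the bound of Katz and Tardos \cite{kt} was recently raised to $N^{1-\varepsilon}$ \cite{oai-pin}. For earlier work on distances in $\R^3$ see Aronov, Pach, Sharir and Tardos \cite{apst} and Solymosi and Vu \cite{sv}. These results concern real point sets.

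Let $\F$ be any field of characteristic different from $2$. For points $x,y$ of $\F^d$ and a finite set $A\subset\F^d$ write
\[
d(x,y):=(x-y)\cdot(x-y),\qquad \pind(A):=\max_{a\in A}|\{d(a,x)\colon x\in A\}|.
\]
In the plane, Murphy, Rudnev and Stevens \cite{mrs} proved that $\pind(A)\gg|A|^{2/3}$ when $|A|\leq p^{4/3}$ and $A$ is not concentrated on an isotropic line. This improved a result of Lund and Petridis \cite{lp}; see also \cite{mpprs}. More recently Lewko \cite{lewko} and Miao and Xie \cite{mx} proved the Szemer\'edi-Trotter theorem in positive characteristic. Pham, Shen, Tran and Xue \cite{pstx} then obtained the optimal exponent for unpinned distances in the plane.

In three dimensions and positive characteristic, the best pinned bound that we know of is still the one that accompanied the point-plane incidence theorem. Call a line \emph{isotropic} if its direction $v$ satisfies $v\cdot v=0$, and call a plane isotropic if its normal does.

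\begin{thm}[Rudnev \cite{rudnev}, {\cite[Theorem 11]{survey}}]\label{t:old}
If $A\subset\F^3$ is not contained in an isotropic plane, then $\pind(A)\gg\min\{|A|^{1/2},p\}$.
\end{thm}

\subsection{Main Result}

\begin{thm}\label{t:main}
Let $\F$ be a field of characteristic different from $2$, and let $A\subset\F^3$ be a finite set with at most $m$ points on any isotropic line. If $\F$ has characteristic $p>0$, assume that $|A|\leq p^{7/5}$. Then
\[
\pind(A)\gg|A|^{4/7},
\]
where the implicit constant depends only on $m$.
\end{thm}

Some hypothesis stronger than that of Theorem~\ref{t:old} is needed to pass the exponent $1/2$. Indeed, over an algebraically closed field choose coordinates in which the quadratic form is $uv+w^2$, and for $k<p$ let
\[
A=\{(0,j-w^2,w)\colon 1\leq j,w\leq k\}\cup\{(-1,0,0)\}.
\]
This set has $k^2+1$ points, and $\pind(A)\leq k+1$.

Theorem~\ref{t:main} falls short of the expected truth. The cube $\{1,\dots,k\}^3$ with $3k^2<p$ has no two points at distance zero and determines $O(|A|^{2/3})$ distances. We expect $2/3$ to be the correct exponent, and we do not reach it. Nor do we settle the planar problem in positive characteristic, where the expected exponent is $1$. Along the way we prove the exponent $4/5$ for subsets of a plane or a sphere (Proposition~\ref{p:surface}). This is what our argument needs, and we have not tried to optimise it.

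\subsection{Discussion of techniques}

We count isosceles triangles by the bisector plane of the base. This requires a bound on the number of planes containing many points of $A$. It also requires a bound on the \emph{bisector energy}, which counts pairs of bases with a common bisector. In the plane this approach was developed in \cite{hlr,lsz,lp,mrs}. From \cite{mrs} we take the idea of splitting the energy by segment length and estimating each part with the point-plane theorem. We also take from there the bootstrapping step that bounds distance quadruples by isosceles triangles, which is attributed in \cite{mrs} to Petridis and Pham.

In the plane, the segments of a given length form a three-dimensional family, and the Blaschke-Gr\"unwald mapping embeds that family in $\PP^3$. In space they form a five-dimensional family, so there is no such embedding. Instead we attach to a segment $(x,y)$ an isotropic line through $x$ perpendicular to $y-x$. An isotropic line is coplanar with its mirror image, and Lie's line-sphere correspondence turns coplanarity of isotropic lines into a point-plane incidence in $\PP^3$. The resulting map has two-dimensional fibres. However, each fibre is a product of two isotropic lines, so it contains at most $m^2$ segments of $A$. In this way the planar energy bound of \cite{mrs} survives in space, with spheres in the role of circles. Lie's correspondence was previously used for repeated distances in $\F^3$ by Zahl \cite{zahl}; see also \cite{complexes}.

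Rich planes are counted with Lewko's theorem, by projecting from a point and using Beck's argument \cite{beck}. The resulting bound is the one proved over the reals by Elekes and T\'oth \cite{et}. It remains to treat sets with a heavy sphere and sets covered by heavy lines. For the former we repeat the argument on the sphere, discarding some bases as in \cite{mpprs}. For the latter we compare the surfaces of revolution about two of the lines.

\subsection*{Notation}

We write $f\ll g$ or $g\gg f$ if $f\leq Cg$, where $C$ may depend on $m$ but on nothing else. In characteristic zero we put $p=\infty$ and $1/p=0$.

Throughout, $A$ is as in Theorem~\ref{t:main}, $N:=|A|$, and $m\geq2$. A line through two points of $A$ is defined over $\F$, so the hypothesis on $A$ survives field extension. We therefore assume that $\F$ is algebraically closed.

\section{Preliminaries}

\subsection{Isotropic lines and spheres}\label{s:spheres}

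The dot product on $\F^3$ is non-degenerate, so it does not vanish on any two-dimensional subspace. Hence a plane contains at most two isotropic directions, and points whose mutual distances are all zero lie on one isotropic line.

An isotropic plane can be parameterised as $x_0+sv+tw$, where $v\cdot v=v\cdot w=0$ and $w\cdot w=1$. The distance between two of its points is $(t-t')^2$, and the level sets of $t$ are isotropic lines.

By a \emph{sphere} we mean the zero set of a non-constant polynomial $\alpha\,x\cdot x+\beta\cdot x+\gamma$. Thus planes are spheres. Every other sphere has the form $\{x\colon d(x,o)=r\}$, where $r=0$ is allowed, and we call $o$ its \emph{centre}. The centre of a non-isotropic plane is the point at infinity in its normal direction. Every line contained in a non-planar sphere is isotropic.

By a \emph{conic} we mean an irreducible curve of degree at most two, so lines are conics. Two distinct conics share at most four points. Subtracting equations shows that the intersection of two distinct spheres is either empty or a plane section of one of them. Consequently,
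\begin{equation}\label{e:two-spheres}
\parbox{0.8\textwidth}{two distinct spheres meet in the empty set, in a conic, or in a pair of isotropic lines.}
\end{equation}

\begin{lem}\label{l:conic}
Let $B\subseteq A$. A conic contains at most $4\pind(B)+m$ points of $B$, and an isotropic plane contains at most $2m\pind(B)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a conic. If $d(a,\cdot)$ is non-constant on $\gamma$ for some $a\in B\cap\gamma$, then its fibres on $\gamma$ have at most four points, and the first bound follows. Otherwise all distances in $B\cap\gamma$ are zero, so $|B\cap\gamma|\leq m$. If $a$ lies on an isotropic plane, then each fibre of $d(a,\cdot)$ on that plane consists of at most two isotropic lines. This gives the second bound.
\end{proof}

\subsection{Reflections}

The \emph{bisector} of two distinct points $x,x'$ is the plane $\{a\colon d(a,x)=d(a,x')\}$, whose normal is $x-x'$. If $d(x,x')\neq0$, this plane is not isotropic. The reflection in it is then an isometry that exchanges $x$ and $x'$.

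A \emph{segment} of length $r$ is an ordered pair $(x,y)$ of distinct points with $d(x,y)=r$. We allow $r=0$. Two segments are \emph{mirror images} if the reflection in some non-isotropic plane takes one to the other.

\subsection{A kinematic mapping for segments in space}

The following proposition is proved in Appendix~\ref{s:clifford}. Below, $\perp$ refers to the form $\Omega$. Thus $z^\perp$ is a plane when $z\in\PP^3$ is a point, and $\Lambda^\perp$ is a line when $\Lambda$ is a line.

\begin{prop}\label{p:kinematic}
There are a non-degenerate alternating form $\Omega$ on $\F^4$, sets $\ell(z)\subset\F^3$ for $z\in\PP^3$, and two maps $\kappa_+,\kappa_-$ from segments to $\PP^3$ with the following properties.
\begin{enumerate}
\item If $z=\kappa_\pm(x,y)$, then $\ell(z)$ is an isotropic line through $x$ perpendicular to $y-x$. Moreover, $y$ lies on an isotropic line that depends only on $z$, the length $d(x,y)$ and the sign.
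\item If the segments $s$ and $s'$ are mirror images, then $\kappa_+(s)\in\kappa_-(s')^\perp$.
\item For each line $\Lambda\subset\PP^3$, the set $\Sigma_\Lambda:=\bigcup_{z\in\Lambda}\ell(z)$ is empty or a sphere, and $\Sigma_{\Lambda^\perp}=\Sigma_\Lambda$.
\end{enumerate}
\end{prop}

\subsection{Incidence Geometry}

We rely on two results from the literature.

\begin{thm}[Rudnev \cite{rudnev}]\label{t:pp}
Let $P$ be a set of points and $\Pi$ a set of planes in $\PP^3$, with $|P|\leq|\Pi|$ and $|P|\leq p^2$. If no line contains more than $k$ points of $P$, then the number of incidences between $P$ and $\Pi$ is $\ll(|P|^{1/2}+k)|\Pi|$.
\end{thm}

\begin{thm}[Lewko {\cite[Theorem 1]{lewko}}]\label{t:st}
The number of incidences between $n$ points and $l$ lines in $\F^2$ is at most $3(nl)^{2/3}+n+l+2nl/p$.
\end{thm}

Since $\F$ is infinite, Theorem~\ref{t:st} also holds in $\PP^2$. Apply it to $l$ lines that each contain at least $t$ points. If $t\geq\max\{2,8n/p\}$, then $l+2nl/p\leq 3tl/4$, and we obtain the following.

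\begin{cor}\label{c:lines}
Given at most $n$ points of $\PP^2$ and $t\geq\max\{2,8n/p\}$, the number of lines containing at least $t$ of the points is $\ll n^2/t^3+n/t$.
\end{cor}

\begin{cor}\label{c:planes}
There is an absolute constant $C$ with the following property. Let $B\subset\F^3$ be a set of $n$ points with at most $M\geq1$ on any line, and let $t$ be an integer with $C\max\{M,n/p\}\leq t\leq p$. Then the number of planes containing at least $t$ points of $B$ is $\ll n^3/t^4+n^2/t^2$.
\end{cor}

\begin{proof}
Let $\pi$ be such a plane and choose $X\subseteq B\cap\pi$ with $|X|=t$. Let $K\geq8$. Since $t\leq p$, we may apply Corollary~\ref{c:lines} to $X$ at each level $j=K,2K,4K,\dots$ up to $M$. The number of ordered pairs of distinct points of $X$ whose joining line contains at least $K$ points of $X$ is therefore
\[
\ll\sum_j j^2\left(\frac{t^2}{j^3}+\frac tj\right)\ll\frac{t^2}{K}+tM.
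\]
This count is at most $t^2/4$ if we choose first $K$ and then $C$ to be large absolute constants. So at least $t/2$ points $x\in X$ are the first entry of at most $t/2$ such pairs. Each of these $x$ is joined to the rest of $X$ by at least $(t/2-1)/K\geq t/(4K)$ distinct lines.

Projection from such an $x$ takes $B\setminus\{x\}$ to at most $n$ points of $\PP^2$, and takes $\pi$ to a line containing at least $t/(4K)$ of them. If $C$ is large, Corollary~\ref{c:lines} shows that a given $x\in B$ arises in this way from $\ll n^2/t^3+n/t$ planes. Summing over $x$ and dividing by $t/2$ gives the result.
\end{proof}

\section{Bisector energy and isosceles triangles}

Let $B\subseteq A$ and $n:=|B|$. Let $S_r$ be the set of segments of length $r$ with both ends in $B$, and put
\[
\T=\T(B):=|\{(a,x,x')\in B^3\colon d(a,x)=d(a,x')\}|,\qquad \Q:=\sum_{r\in\F}|S_r|^2.
\]
We call $(x,x')$ the \emph{base} of the triple $(a,x,x')$.

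\begin{lem}\label{l:basic}
We have $n^3\leq\pind(B)\,\T$ and $\Q\leq n\T$. At most $(2m+1)n^2$ of the triples counted by $\T$ have $d(x,x')=0$.
\end{lem}

\begin{proof}
Let $f_a(r)$ be the number of points of $B$ at distance $r$ from $a$. Then $\T=\sum_{a,r}f_a(r)^2$. Also $\sum_rf_a(r)=n$, with at most $\pind(B)$ non-zero terms, and $|S_r|\leq\sum_af_a(r)$. Both inequalities now follow from Cauchy-Schwarz.

At most $n^2$ triples have $a=x$. Suppose that $a\neq x$ and $d(x,x')=0$. Then $d(a,x)=d(a,x')$ gives $(x'-x)\cdot(x-a)=0$. So $x'$ lies on one of at most two isotropic lines determined by $a$ and $x$.
\end{proof}

Let $E\subseteq B\times B$ be a set of pairs at non-zero distance. For a plane $\pi$, let $i(\pi):=|B\cap\pi|$, and let $b(\pi)$ be the number of pairs in $E$ whose bisector is $\pi$. The \emph{bisector energy} of $E$ is
\[
\B(E):=\sum_\pi b(\pi)^2.
\]
The number of triples counted by $\T$ with base in $E$ is $\sum_\pi i(\pi)b(\pi)$. Since $\sum_\pi b(\pi)\leq n^2$, Cauchy-Schwarz gives, for any $t_0>0$,
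\begin{equation}\label{e:split}
\sum_\pi i(\pi)b(\pi)\leq t_0n^2+\B(E)^{1/2}\Bigg(\sum_{\pi\colon b(\pi)>0,\ i(\pi)\geq t_0}i(\pi)^2\Bigg)^{1/2}.
\end{equation}

Our main technical result is the following energy bound.

\begin{prop}\label{p:bisectors}
Let $M\geq1$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] No sphere contains more than $M$ points of $B$.
\item[(b)] The set $B$ lies on a sphere $\Sigma_0$ that is not an isotropic plane, the centre of $\Sigma_0$ is not in $B$, and no pair in $E$ lies on a conic containing more than $M$ points of $B$.
\end{itemize}
Then
\[
\B(E)\ll Mn^2+n\Q^{1/2}+\Q/p.
\]
\end{prop}

Part (a) controls the isosceles triangles of a set with no heavy lines or spheres.

\begin{prop}\label{p:isosceles}
If $B\subseteq A$ has at most $N^{3/7}$ points on any line and at most $N^{5/7}$ points on any sphere, then $\T(B)\ll N^{17/7}$.
\end{prop}

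The next two propositions cover the remaining cases.

\begin{prop}\label{p:surface}
If $B\subseteq A$ lies on a sphere and $|B|\leq p$, then $\pind(B)\gg|B|^{4/5}$.
\end{prop}

\begin{prop}\label{p:heavy-lines}
Suppose that no sphere contains more than $N^{5/7}$ points of $A$. If the lines containing more than $N^{3/7}$ points of $A$ together cover at least half of $A$, then $\pind(A)\gg N^{4/7}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Note that $N^{5/7}\leq p$. If some sphere contains more than $N^{5/7}$ points of $A$, apply Proposition~\ref{p:surface} to $\lfloor N^{5/7}\rfloor$ of them. Otherwise, let $B$ be the set of points of $A$ that lie on no line containing more than $N^{3/7}$ points of $A$. If $|B|\leq N/2$, apply Proposition~\ref{p:heavy-lines}. If $|B|>N/2$, then Lemma~\ref{l:basic} and Proposition~\ref{p:isosceles} give
\[
\pind(A)\geq\pind(B)\geq|B|^3/\T(B)\gg N^{4/7}.\qedhere
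\]
\end{proof}

\section{Proof of Proposition~\ref{p:bisectors}}

The energy $\B(E)$ counts pairs $(x,x'),(y,y')\in E$ with the same bisector. If $x=y$ then $x'=y'$, so this case contributes at most $n^2$. Otherwise $s=(x,y)$ and $s'=(x',y')$ are segments in the same set $S_r$, and they are mirror images. Call such a pair $(s,s')$ \emph{admissible}. An admissible pair is determined by $s$ and $x'$, because the mirror is the bisector of $x$ and $x'$.

Fix $r$ with $S_r$ non-empty, and put
\[
P:=\kappa_+(S_r),\qquad \Pi:=\{\kappa_-(s')^\perp\colon s'\in S_r\},\qquad \mu:=\min\{|S_r|^{1/2},p\}.
\]
Add arbitrary planes to $\Pi$ until $|\Pi|=|S_r|$. By Proposition~\ref{p:kinematic}(2), each admissible pair in $S_r\times S_r$ gives an incidence between $P$ and $\Pi$. By Proposition~\ref{p:kinematic}(1), the maps $\kappa_\pm$ are at most $m^2$-to-one on $S_r$. So each incidence comes from at most $m^4$ admissible pairs.

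As long as some line contains more than $\mu$ of the remaining points of $P$, assign those points to that line and remove them. This uses at most $|S_r|/\mu$ lines. It leaves a set $P_0$ with at most $\mu$ points on any line. We split the admissible pairs into three classes.

\smallskip
\emph{Class 1: $\kappa_+(s)\in P_0$.} Divide $P_0$ into at most $2|S_r|/\mu^2$ parts of size at most $\mu^2$. By Theorem~\ref{t:pp}, each part has $\ll\mu|S_r|$ incidences with $\Pi$. So this class has $\ll|S_r|^2/\mu$ members.

\smallskip
\emph{Class 2: $\kappa_+(s)$ is assigned to a line that is not contained in $\kappa_-(s')^\perp$.} A plane meets a line not contained in it in one point. So there are at most $|\Pi|\,|S_r|/\mu$ incidences of this kind, and this class also has $\ll|S_r|^2/\mu$ members.

Since $\sum_r|S_r|\leq n^2$, the first two classes together contribute, over all $r$,
\[
\ll\sum_r\left(|S_r|^{3/2}+|S_r|^2/p\right)\leq n\Q^{1/2}+\Q/p.
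\]

\emph{Class 3: $\kappa_+(s)$ is assigned to a line $\Lambda\subset\kappa_-(s')^\perp$.} Here $\Lambda$ depends only on $s$, and $\kappa_-(s')\in\Lambda^\perp$. By parts (1) and (3) of Proposition~\ref{p:kinematic}, both $x$ and $x'$ lie on the sphere $\Sigma_\Lambda$. There are at most $n^2$ segments $s$ in all, so it remains to count the choices of $x'$.

Under hypothesis (a) there are at most $M$ choices. The class contributes at most $Mn^2$.

Now assume (b). Suppose first that $\Sigma_\Lambda\neq\Sigma_0$. By \eqref{e:two-spheres}, the points $x$ and $x'$ lie on a conic or on a pair of isotropic lines, determined by $s$. As $(x,x')\in E$, such a conic has at most $M$ points of $B$. So there are at most $M+2m$ choices of $x'$.

Suppose finally that $\Sigma_\Lambda=\Sigma_0$. We claim that this happens for at most $4mn$ segments $s=(x,y)$, counting all lengths together. The isotropic line $\ell:=\ell(\kappa_+(s))$ passes through $x$ and is contained in $\Sigma_0$. Since $x$ is not the centre, $\Sigma_0$ has a tangent plane at $x$, and this plane contains $\ell$. So there are at most two choices of $\ell$ for each $x$. By Proposition~\ref{p:kinematic}(1), the point $y$ lies on the plane through $x$ perpendicular to $\ell$. That plane is isotropic, so it differs from $\Sigma_0$, and it contains $\ell$. By \eqref{e:two-spheres} it meets $\Sigma_0$ in at most two isotropic lines. This leaves at most $2m$ choices of $y$ and proves the claim. Each of these segments allows at most $n$ choices of $x'$.

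Thus Class 3 contributes $\ll Mn^2$ under either hypothesis. \qed

\section{Proof of Proposition~\ref{p:isosceles}}

Let $E$ consist of all pairs in $B\times B$ at non-zero distance. Recall that $n\leq N$ and $N^{5/7}\leq p$, so $n/p\leq N^{2/7}$. Proposition~\ref{p:bisectors}(a) and the bound $\Q\leq n\T$ give
\[
\B(E)\ll N^{19/7}+N^{3/2}\T^{1/2}+N^{2/7}\T.
\]

Let $t_0:=\lceil CN^{3/7}\rceil$, with $C$ as in Corollary~\ref{c:planes}. Planes are spheres, so $i(\pi)\leq N^{5/7}\leq p$ for every plane $\pi$. We may therefore apply Corollary~\ref{c:planes} at each level $t=t_0,2t_0,4t_0,\dots$ up to $N^{5/7}$. This gives
\[
\sum_{i(\pi)\geq t_0}i(\pi)^2\ll\sum_t t^2\left(\frac{N^3}{t^4}+\frac{N^2}{t^2}\right)\ll\frac{N^3}{t_0^2}+N^2\log(2N)\ll N^{15/7}.
\]
By Lemma~\ref{l:basic} and \eqref{e:split},
\[
\T\ll N^{17/7}+N^{15/14}\B(E)^{1/2}\ll N^{17/7}+N^{51/28}\T^{1/4}+N^{17/14}\T^{1/2}.
\]
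Whichever of the three terms is largest, it follows that $\T\ll N^{17/7}$. \qed

\section{Proof of Proposition~\ref{p:surface}}

Let $\Sigma_0$ be a sphere containing $B$. If $\Sigma_0$ is an isotropic plane, Lemma~\ref{l:conic} gives a stronger bound. Otherwise let $o$ be its centre. After deleting at most one point, we may assume that $o\notin B$. Put $n:=|B|$. We may also assume that $\pind(B)\leq n^{4/5}$.

The bisector of any two points of $B$ passes through $o$, in the projective sense if $\Sigma_0$ is a plane. A line through $o$ either meets $\Sigma_0$ in at most two points or is an isotropic line contained in $\Sigma_0$. In both cases it contains at most $m$ points of $B$.

\smallskip
\emph{Bases on heavy conics.} Call a conic \emph{heavy} if it contains more than $4\sqrt n$ points of $B$. Any $j:=\lceil\sqrt n/2\rceil$ heavy conics would cover more than $4j\sqrt n-4\binom j2>n$ points. So the number $J$ of heavy conics is less than $\sqrt n/2$, and
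\begin{equation}\label{e:heavy}
\sum_{\gamma\text{ heavy}}|B\cap\gamma|\leq n+4\binom J2\leq 2n.
\end{equation}

Fix a heavy conic $\gamma$ that is not an isotropic line, and consider the triples $(a,x,x')$ counted by $\T$ whose base lies on $\gamma$. The points $a$ for which $d(a,\cdot)$ is non-constant on $\gamma$ give at most $4n|B\cap\gamma|$ triples. If $d(a,\cdot)$ is constant on $\gamma$ for some $a$, then $\gamma$ is not a line, so it contains three non-collinear points of $B$. Every such $a$ lies on two fixed non-parallel bisectors of these points, and hence on a fixed line through $o$. There are thus at most $m$ such $a$ in $B$, and they give at most $mn|B\cap\gamma|$ triples.

Let $E$ be the set of pairs in $B\times B$ that are at non-zero distance and do not lie on a heavy conic. By \eqref{e:heavy} and Lemma~\ref{l:basic}, all but $O(n^2)$ of the triples counted by $\T$ have their base in $E$.

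\smallskip
\emph{The remaining bases.} Apply Proposition~\ref{p:bisectors}(b) with $M=4\sqrt n$. Since $\Q\leq n\T$, $n\leq p$ and $n^2\leq\T\leq n^3$, we get
\[
\B(E)\ll n^{5/2}+n^{3/2}\T^{1/2}+\T\ll n^{3/2}\T^{1/2}.
\]
A plane through $o$ is different from $\Sigma_0$. By \eqref{e:two-spheres} and Lemma~\ref{l:conic}, it contains $\ll n^{4/5}$ points of $B$. Projection from $o$ is at most $m$-to-one on $B$, and it takes distinct planes through $o$ to distinct lines of $\PP^2$. So for $t\geq 8m$, Corollary~\ref{c:lines} shows that $\ll n^2/t^3+n/t$ planes through $o$ contain at least $t$ points of $B$. Take $t_0:=8mn^{1/5}$ and sum over dyadic $t$ to obtain
\[
\sum_{\pi\colon b(\pi)>0,\ i(\pi)\geq t_0}i(\pi)^2\ll\frac{n^2}{t_0}+n\cdot n^{4/5}\ll n^{9/5}.
\]
Now \eqref{e:split} gives $\T\ll n^{11/5}+n^{33/20}\T^{1/4}$, whence $\T\ll n^{11/5}$. By Lemma~\ref{l:basic}, $\pind(B)\gg n^{4/5}$. \qed

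\section{Proof of Proposition~\ref{p:heavy-lines}}

Put $D:=\pind(A)$ and $e:=N^{3/7}$, and let $\mathcal L$ be the set of lines containing more than $e$ points of $A$. We may assume that $e\geq\max\{m,4\}$, so $\mathcal L$ is finite and has no isotropic members. Each line of $\mathcal L$ then contains at most $2D$ points of $A$. In particular, if $|\mathcal L|=1$ then $D\geq N/4$, and we are done. We are also done if $D>p/8$, because $p\geq N^{5/7}$. So assume that $|\mathcal L|\geq2$ and $D\leq p/8$.

Take $\lambda\in\mathcal L$ and write $\lambda=\{o+\tau\nu\colon\tau\in\F\}$ with $\nu\cdot\nu=1$. Define
\[
\phi_\lambda\colon\F^3\to\F^2,\qquad\phi_\lambda(x)=(u,v):=\big((x-o)\cdot\nu,\ d(x,o)\big).
\]
This map takes spheres centred on $\lambda$ to lines, a device that goes back to Elekes \cite{elekes}. The two lemmas below give $D^2\gg eN^{5/7}=N^{8/7}$, which proves the proposition.

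\begin{lem}
For every $\lambda\in\mathcal L$ we have $|\phi_\lambda(A)|\ll D^2/e$.
\end{lem}

\begin{proof}
Let $P:=\phi_\lambda(A)$ and $k:=|A\cap\lambda|$, so that $e<k\leq2D$. We have $d(o+\tau\nu,x)=v-2\tau u+\tau^2$. So each point of $A\cap\lambda$ gives at most $D$ parallel lines covering $P$, and different points give different slopes. By Theorem~\ref{t:st},
\[
k|P|\leq3(kD|P|)^{2/3}+|P|+kD+2kD|P|/p.
\]
The second and fourth terms on the right are each at most $k|P|/4$. Hence $|P|\ll D^2/k+D\ll D^2/e$.
\end{proof}

\begin{lem}
If $\lambda,\lambda'\in\mathcal L$ are distinct, then $\max\{|\phi_\lambda(A)|,|\phi_{\lambda'}(A)|\}\gg N^{5/7}$.
\end{lem}

\begin{proof}
Let $\ell\in\mathcal L$. Along $\ell$ the coordinate $u$ is a polynomial of degree at most one in the parameter, and $v$ has degree exactly two. So $\phi_\lambda(\ell)$ is either a line $u=\mathrm{const}$ or a parabola $v=\alpha u^2+\beta u+\gamma$ with $\alpha\neq0$. In both cases $\phi_\lambda$ is at most two-to-one on $\ell$.

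Let $\mathcal C:=\{\phi_\lambda(\ell)\colon\ell\in\mathcal L\}$. For $\Gamma\in\mathcal C$ put
\[
w(\Gamma):=\max\{|A\cap\ell|\colon\ell\in\mathcal L,\ \phi_\lambda(\ell)=\Gamma\}>e,
\]
and let $X:=\sum_{\Gamma\in\mathcal C}w(\Gamma)$. Then $|\mathcal C|\leq X/e$. Define $\mathcal C'$ and $X'$ from $\lambda'$ in the same way.

Each $\Gamma\in\mathcal C$ contains at least $w(\Gamma)/2$ points of $\phi_\lambda(A)$, and two distinct curves of $\mathcal C$ share at most two points. Select $\min\{|\mathcal C|,\lceil e/8\rceil\}$ of the curves. Each selected $\Gamma$ has at least $w(\Gamma)/2-e/4\geq w(\Gamma)/4$ points of $\phi_\lambda(A)$ that lie on no other selected curve. Therefore
\[
|\phi_\lambda(A)|\gg\min\{X,e^2\},
\]
and likewise for $\lambda'$. Since $e^2=N^{6/7}$, it suffices to show that $\max\{X,X'\}\gg N^{5/7}$.

Fix $\Gamma\in\mathcal C$. We bound the number of points of $A$ on the lines $\ell\in\mathcal L$ with $\phi_\lambda(\ell)=\Gamma$. These lines lie on the surface $H:=\phi_\lambda^{-1}(\Gamma)$, which has degree at most two. If $H$ is a plane or a union of two planes, it contains at most $2N^{5/7}$ points of $A$.

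Otherwise $H$ is an irreducible quadric, defined by
\[
q(x)=d(x,o)-\alpha u^2-\beta u-\gamma,\qquad\alpha\neq0.
\]
In this case $H$ determines $\lambda$. Indeed, $H$ determines $q$ up to a scalar. The quadratic part of $q$ has matrix $I-\alpha\nu\nu^T$, with eigenvalues $1,1,1-\alpha$, and $\F\nu$ is the eigenspace of the simple eigenvalue. Finally, $\lambda=\{x\colon\nabla q(x)\in\F\nu\}$. As $\lambda'\neq\lambda$, it follows that $H$ is not contained in $\phi_{\lambda'}^{-1}(\Gamma')$ for any $\Gamma'\in\mathcal C'$. By B\'ezout's theorem, $H$ shares at most four lines with each of these surfaces. So at most $4|\mathcal C'|$ lines $\ell\in\mathcal L$ have $\phi_\lambda(\ell)=\Gamma$, and each contains at most $w(\Gamma)$ points of $A$.

Summing over $\Gamma$, we obtain
\[
\frac N2\leq\sum_{\Gamma\in\mathcal C}\left(2N^{5/7}+4|\mathcal C'|\,w(\Gamma)\right)\leq\frac{2N^{5/7}X+4XX'}{e}.
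\]
Since $Ne=N^{10/7}$, this forces $\max\{X,X'\}\gg N^{5/7}$.
\end{proof}

\appendix

\section{Clifford algebra computations}\label{s:clifford}

Here we prove Proposition~\ref{p:kinematic}. Fix $\mathrm i\in\F$ with $\mathrm i^2=-1$, and identify $\F^3$ with the traceless $2\times2$ matrices by
\[
\hat x:=\begin{pmatrix}x_1&x_2+\mathrm ix_3\\ x_2-\mathrm ix_3&-x_1\end{pmatrix}.
\]
Then $\det\hat x=-x\cdot x$, and the Clifford relation holds:
\begin{equation}\label{e:clifford}
\hat x\hat y+\hat y\hat x=2(x\cdot y)I.
\end{equation}
For $\xi,\xi'\in\F^2$ write $[\xi,\xi']:=\det(\xi\ \xi')$. Since $\hat x$ has trace zero,
\begin{equation}\label{e:symmetric}
[\hat x\xi,\xi']=[\hat x\xi',\xi].
\end{equation}
On $\F^4=\F^2\times\F^2$ define the non-degenerate alternating form
\[
\Omega\big((\xi,\omega),(\xi',\omega')\big):=[\omega,\xi']-[\omega',\xi].
\]
For $x\in\F^3$ let $G_x:=\{(\xi,\hat x\xi)\colon\xi\in\F^2\}$. By \eqref{e:symmetric}, $G_x^\perp=G_x$. For a point $z=(\xi:\omega)$ of $\PP^3$ put
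\[
\ell(z):=\{x\in\F^3\colon\hat x\xi=\omega\}.
\]

For each $r\in\F$ fix a square root $\sqrt r$. Let $s=(x,y)$ be a segment of length $r$, and let $u:=y-x\neq0$. The matrices $\hat u\mp\sqrt r\,I$ are singular and non-zero. So there are vectors $\xi_\pm\neq0$, unique up to scalars, with $\hat u\xi_\pm=\pm\sqrt r\,\xi_\pm$. We define
\[
\kappa_\pm(s):=(\xi_\pm:\hat x\xi_\pm).
\]

\begin{proof}[Proof of Proposition~\ref{p:kinematic}]
(1) Let $z=\kappa_\pm(s)=(\xi:\omega)$. Since $\xi\neq0$, the linear map $x\mapsto\hat x\xi$ from $\F^3$ to $\F^2$ is onto. Its kernel is spanned by a vector $v$ for which $\hat v$ is singular, so $v\cdot v=0$. Hence all of its fibres are isotropic lines with direction $v$. One fibre is $\ell(z)$, and it contains $x$. The point $y$ lies on the fibre over $\omega\pm\sqrt r\,\xi$. Finally, \eqref{e:clifford} gives $2(u\cdot v)\xi=\hat u\hat v\xi+\hat v\hat u\xi=0$, so $u\cdot v=0$.

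(2) Let $s'=(x',y')$ be the reflection of $s$ in a plane with normal $\nu$, where $\nu\cdot\nu=1$. Then $x-x'=c\nu$ for some $c\in\F$, and $u':=y'-x'=u-2(u\cdot\nu)\nu$. By \eqref{e:clifford} we have $\hat u'\hat\nu=-\hat\nu\hat u$, so
\[
\hat u'(\hat\nu\xi_+)=-\sqrt r\,\hat\nu\xi_+.
\]
As $\hat\nu$ is invertible, we may take $\xi'_-=\hat\nu\xi_+$ in the definition of $\kappa_-(s')$. Using \eqref{e:symmetric},
\[
\Omega\big((\xi_+,\hat x\xi_+),(\xi'_-,\hat x'\xi'_-)\big)=[(\hat x-\hat x')\xi_+,\xi'_-]=c\,[\xi'_-,\xi'_-]=0.
\]

(3) Regard $\Lambda$ as a two-dimensional subspace of $\F^4$. Then $x\in\Sigma_\Lambda$ if and only if $G_x\cap\Lambda\neq0$. This is equivalent to $G_x+\Lambda\neq\F^4$, and so to $G_x^\perp\cap\Lambda^\perp\neq0$. Since $G_x^\perp=G_x$, we conclude that $\Sigma_\Lambda=\Sigma_{\Lambda^\perp}$.

Write $\Lambda=\{(\xi,\omega)\colon R\xi+S\omega=0\}$, where $R$ and $S$ are $2\times2$ matrices and $(R\ S)$ has rank two. Then $\Sigma_\Lambda$ is the zero set of
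\[
\det(R+S\hat x)=\det R+\tr\big(\adj(R)S\hat x\big)-(\det S)\,x\cdot x.
\]
It remains to check that this polynomial is not zero. If it were, then $R$ and $S$ would be singular, and $\adj(R)S$ would be orthogonal to every traceless matrix under the trace form. So $\adj(R)S$ would be a singular scalar matrix, and hence zero. Now $R\neq0$, because $S$ is singular and $(R\ S)$ has rank two. So $R$ has rank one, and the kernel of $\adj(R)$ is the image of $R$. The image of $S$ would then lie in the image of $R$, contradicting the rank of $(R\ S)$.
\end{proof}

\end{document}
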